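\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\def\g{{\mathfrak g}}
\def\q{{\mathfrak q}}
\def\tor{{\mathfrak t}}
\def\SLt{{\widetilde{\mathrm{SL}}_2}}

\begin{document}
\title{The $d$-invariant of flat and of homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

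\begin{abstract} We decide whether stable homotopy classes with nonzero Adams $d$-invariant can be represented by homogeneous, or by locally homogeneous, framed manifolds. In each dimension $8k+1$ and $8k+2$ we construct a closed flat manifold with a parallelization whose $d$-invariant is nonzero. The construction is explicit, and is based on the Hamming code. In the other direction, we prove that Hitchin's $\alpha$-invariant vanishes on every closed spin manifold of dimension at least three that has a transitive action of a Lie group, compact or not. This extends theorems of Atiyah-Smith on compact groups and of Singhof on nilmanifolds to all homogeneous manifolds and all framings.
\end{abstract}
\maketitle

\section{Introduction} The search for homogeneous representatives of the stable homotopy groups of spheres $\pi_n^s$ begins with the groups $S^1$ and $S^3$, whose invariant framings give the first two Hopf classes. General compact Lie groups were considered by Gershenson \cite{gershenson}, Atiyah-Smith \cite{atiyahSmith} and Ossa \cite{ossa}, who proved that their invariant framings only give classes killed by $72$. One gets more from the compact quotients of noncompact groups, which were studied by Seade-Steer \cite{seadeSteer} and Deninger-Singhof \cite{deningerSinghof}. For instance, the $e$-invariants of the Heisenberg nilmanifolds have unbounded order.

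The other classical invariant of Adams has resisted these constructions. Denote by $d: \pi_n^s \rightarrow KO_n$ the unit map of real $K$-theory. For $n > 0$ this map is zero unless $n \equiv 1,2 \pmod 8$. In those dimensions its target is $\Z/2$, and Adams \cite{adams} used Toda brackets to produce classes $\mu_n$ with $d(\mu_n) \neq 0$. The first two are represented by the circle and the torus. In higher dimensions, $d$ vanishes on compact Lie groups \cite{atiyahSmith}, on nilmanifolds with their invariant framing \cite{singhof}, and on every manifold with a nontrivial action of $\SU(2)$ \cite{hitchin, lawsonYau}. This leaves the problem of whether any homogeneous manifold of dimension $n > 2$, or failing that any locally homogeneous one, has a framing with $d \neq 0$. To our knowledge both parts of the problem have been open. In this paper we
\begin{enumerate}
\item construct a framed flat manifold with $d \neq 0$ in every dimension $n \equiv 1,2 \pmod 8$;
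\item prove that $d$ vanishes on every framed homogeneous manifold of dimension $n > 2$.
\end{enumerate}

We begin with the flat manifolds. By a theorem of Hamrick-Royster \cite{hamrickRoyster}, every closed flat manifold is a boundary. Their tangent bundles, on the other hand, need not be stably trivial \cite{auslanderSzczarba, leeSzczarba}. The manifold $F_k$ in the next theorem is the quotient of a torus by a free action of the direct sum of $k$ Hamming codes; see Definition \ref{def:Fk}.

\begin{theorem}\label{thm:introFlat} For each $k \geq 1$ there is a closed flat manifold $F_k$ of dimension $8k+1$, with holonomy group $(\Z/2)^{4k}$, and a trivialization of $TF_k$ for which $d[F_k] \neq 0$. With the product framing, one also has $d[F_k \times S^1] \neq 0$.\end{theorem}

The proof makes no use of Toda brackets or of the existence of the classes $\mu_n$. By \cite{kervaireMilnor}, framed surgery turns $F_k$ into a homotopy sphere, and this sphere bounds no spin manifold. Note that the theorem identifies $[F_k]$ with $\mu_{8k+1}$ only modulo the kernel of $d$. We do not claim that $[F_k]$ lies in the Toda bracket used by Adams.

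It is not difficult to count the harmonic spinors on a flat manifold with holonomy $(\Z/2)^r$, and this was done by Miatello-Podest\'a \cite{miatelloPodesta}. To get an odd number of them, one needs a large holonomy group. The point of Theorem \ref{thm:introFlat} is that a group this large can act freely, and in such a way that the tangent bundle of the quotient is trivial.

To state the second result, call a manifold \emph{homogeneous} if some connected Lie group acts on it smoothly and transitively. The action is not required to preserve a metric. Thus the homogeneous manifolds include all solvmanifolds, and all quotients of connected Lie groups by cocompact lattices. Denote by $\alpha(M) \in KO_n$ the index of the Dirac operator of a closed spin $n$-manifold $M$.

\begin{theorem}\label{thm:introHom} Suppose $M$ is a closed homogeneous manifold of dimension $n \geq 3$. Then $\alpha(M) = 0$ for every spin structure on $M$. In particular, $d[M] = 0$ for every stable framing of $M$.\end{theorem}

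The case that requires work is when $M$ is aspherical, so that positive scalar curvature is not available. In this case we show that $\alpha(M)$ is divisible by a power of the generator $\eta$ of $KO_1$, and that the power is at least three once $n \geq 7$. Theorem \ref{thm:introFlat} is proved in section \ref{sec:flat}, and Theorem \ref{thm:introHom} in section \ref{sec:hom}. The two proofs are independent of one another.

\section{Notation}\label{sec:notation} This section fixes our conventions and lists the facts from index theory that we use. Manifolds are smooth and connected. We write $KO_n = KO^{-n}(pt)$. Recall that $\eta^3 = 0$, that $\eta KO_{n-1} = 0$ unless $n \equiv 1,2 \pmod 8$, and that multiplication by $\eta$ is an isomorphism $KO_{8k+1} \simeq KO_{8k+2}$.

Denote by $\Cl_n$ the real Clifford algebra with anticommuting generators $e_i$ satisfying $e_i^2 = -1$. By \cite{ABS}, a finite-dimensional $\Z/2$-graded $\Cl_n$-module has a class in $KO_n$. This class is multiplicative for the graded tensor product $\widehat{\otimes}$, and the class of the $\Cl_1$-module $\Cl_1$ is $\eta$.

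We will need a slight extension of the $\alpha$-invariant. Suppose $B$ is a closed Riemannian manifold and $W$ is a Euclidean vector bundle on $B$ with a metric connection. Set $n = \dim B + \rk W$, and suppose $\mathcal{P}$ is a spin structure on $TB \oplus W$. On the graded bundle $\mathcal{S} = \mathcal{P} \times_{\Spin(n)} \Cl_n$ one has the operator $D = \sum_b e_b \cdot \nabla_{e_b}$, where $\{e_b\}$ is a local orthonormal frame of $TB$. It is odd, elliptic and self-adjoint, and it commutes with the right action of $\Cl_n$. We let
\[\alpha(B,W) \in KO_n\]
be the class of $\ker D$, and set $\alpha(B) = \alpha(B,0)$. The class does not change when $D$ is deformed through first order operators with the properties just listed \cite[III.10]{LM}. In particular, it is independent of the metrics, of the connection, and of terms of order zero. Adding a trivial line to $W$ replaces $\ker D$ by $\ker D \,\widehat{\otimes}\, \Cl_1$, so that
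\begin{equation}\label{eqn:eta} \alpha(B, W \oplus \R) = \eta\, \alpha(B,W).\end{equation}

The following facts about a closed spin $n$-manifold $B$ are standard.
\begin{enumerate}
\item[(A)] If the spin structure comes from a stable framing, then $\alpha(B) = d[B]$. This is a case of the real index theorem; see \cite[section 4]{hitchin} and \cite[III.16]{LM}.
\item[(B)] If $n \equiv 1 \pmod 8$, then $\alpha(B) \neq 0$ if and only if the space of harmonic complex spinors on $B$ has odd dimension \cite[II.7]{LM}.
\item[(C)] If $\SU(2)$ acts smoothly and nontrivially on $B$, then $B$ has a metric of positive scalar curvature \cite{lawsonYau}, and consequently $\alpha(B) = 0$ \cite{hitchin}.
\end{enumerate}

Finally, $\SLt$ denotes the universal cover of $\mathrm{SL}_2(\R)$, and $H^0$ denotes the identity component of a Lie group $H$.

\section{Framed flat manifolds}\label{sec:flat} In this section we construct the manifolds $F_k$ and prove Theorem \ref{thm:introFlat}. Throughout, $k \geq 1$ and $n = 8k+1$. Coordinates on $\R^n$ and $\F_2^n$ are numbered from $0$ to $8k$.

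\subsection{Definition of the manifolds}\label{subsec:def} The extended Hamming code $\mathcal{H} \subseteq \F_2^8$ consists of the tables of values of the affine functions on $\F_2^3$. We order the eight points so that $\mathcal{H}$ is the set of words
\begin{equation}\label{eqn:word} (t_0,\;\; t_0+t_2,\; t_0+t_1+t_2,\;\; t_0+t_3,\; t_0+t_2+t_3,\;\; t_0+t_1,\; t_0+t_1+t_3,\;\; t_0+t_1+t_2+t_3)\end{equation}
with $t_j \in \F_2$. Set $C = \{0\} \oplus \mathcal{H}^k \subseteq \F_2^n$, a group of order $2^{4k}$. Thus $c_0 = 0$ for every $c \in C$, and for $0 \leq b < k$ the block $(c_{8b+1}, \ldots, c_{8b+8})$ has the form \eqref{eqn:word}.

Group the first $8k$ indices into the pairs $\{0,1\}, \{2,3\}, \ldots, \{8k-2,8k-1\}$. For $i < 8k$, denote by $i'$ the other member of the pair containing $i$.

\begin{lemma}\label{lem:code} The weight of every $c \in C$ is divisible by $4$. If $c_i = c_{i'}$ for all $i < 8k$, then $c = 0$.\end{lemma}
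\begin{proof} An affine function on $\F_2^3$ takes the value $1$ at $0$, $4$ or $8$ points, which gives the first claim. For the second, note that each block contains three pairs, and that the sums $c_i + c_{i'}$ over these pairs are $t_1, t_2, t_3$. Thus $c$ is constant on each block. The remaining pairs join the index $0$ to the first block, and each block to the next. Because $c_0 = 0$, we get $c=0$.\end{proof}

The maps $x \mapsto \pm x$ and $x \mapsto \pm x + 1$ form a group of isometries of $\R/2\Z$ isomorphic to $(\Z/2)^2$. Therefore the formulas
\begin{equation}\label{eqn:action} (c \cdot x)_i = (-1)^{c_i} x_i + c_{i'} \quad (i < 8k), \qquad (c \cdot x)_{8k} = (-1)^{c_{8k}} x_{8k}\end{equation}
define an isometric action of $C$ on the torus $(\R/2\Z)^n$. Diagonal actions of this kind are a standard source of flat manifolds; compare \cite{leeSzczarba}. If $c \neq 0$, then by Lemma \ref{lem:code} there is $i < 8k$ with $c_i = 0$ and $c_{i'} = 1$, and $c$ translates the coordinate $x_i$ by $1$. So the action is free, and it remains free if one forgets the last coordinate.

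\begin{definition}\label{def:Fk} Set $F_k = C \backslash (\R/2\Z)^{8k+1}$ and $B_k = C \backslash (\R/2\Z)^{8k}$. Let $p: F_k \rightarrow B_k$ be the map that forgets $x_{8k}$.\end{definition}

The derivative of the action \eqref{eqn:action} is the faithful diagonal representation $\bigoplus_{i} \sigma_i$ of $C$, where $\sigma_i(c) = (-1)^{c_i}$. Thus $F_k$ is flat with holonomy group $C$. We use the same letter for a character of $C$, for the associated real line bundle on $B_k$, and for its class in the ring $KO(B_k)$. With this convention, $TF_k = p^* E$ where $E = \sigma_0 \oplus \cdots \oplus \sigma_{8k}$.

\subsection{The tangent bundle} In this subsection we prove that $E$ is trivial. Each pair of coordinates gives relations in $KO(B_k)$, as follows.

\begin{lemma}\label{lem:rel} Suppose $i < 8k$, and set $u = \sigma_i \sigma_{i'}$. Then $\sigma_i (1-u) = 1-u$ in $KO(B_k)$. Moreover, $2(1-\chi) = 0$ for every character $\chi$ of $C$.\end{lemma}
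\begin{proof} Under \eqref{eqn:action}, the function $\cos(\pi x_i)$ transforms by $\sigma_{i'}$ and the function $\sin(\pi x_i)$ transforms by $u$. Together they give a nowhere vanishing section of the plane bundle $\sigma_{i'} \oplus u$. The complementary line bundle is isomorphic to the determinant $\sigma_{i'} u = \sigma_i$. Hence $\sigma_{i'} + u = 1 + \sigma_i$. The same holds with $i$ and $i'$ exchanged, and so
\[1-u = \sigma_{i'} - \sigma_i \quad \text{and} \quad 1-u = \sigma_i - \sigma_{i'}.\]
The second equality is the first claim of the lemma. Adding the two equalities gives $2(1-u) = 0$.

By Lemma \ref{lem:code} the characters $\sigma_i \sigma_{i'}$ have no common kernel, so they generate the character group of $C$. The second claim now follows from the identity $1 - \chi\chi' = (1-\chi) + \chi(1-\chi')$.\end{proof}

\begin{proposition}\label{prop:trivial} The bundle $E$ is trivial.\end{proposition}
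\begin{proof} Fix a block $8b+1, \ldots, 8b+8$. Let $\chi_j = (-1)^{t_j}$ be the characters of $C$ given by the parameters \eqref{eqn:word} of this block, and set $y_j = 1 - \chi_j$. By Lemma \ref{lem:rel} one has $2y_j = 0$. Consequently
\begin{equation}\label{eqn:block} \sum_{j=1}^{8} \sigma_{8b+j} = \chi_0 (1+\chi_1)(1+\chi_2)(1+\chi_3) = \chi_0(2-y_1)(2-y_2)(2-y_3) = \chi_0 (8 - y_1y_2y_3).\end{equation}

Now apply Lemma \ref{lem:rel} with $i = 8b+2$ and with $i = 8b+4$. One obtains
\[\chi_0\chi_2\, y_1 = y_1, \qquad \chi_0\chi_3\, y_2 = y_2.\]
Multiplying these gives $\chi_2\chi_3\, y_1y_2 = y_1y_2$. But $\chi_2 y_2 = -y_2 = y_2$. Thus $\chi_3\, y_1y_2 = y_1y_2$, which says that $y_1y_2y_3 = 0$. The sum \eqref{eqn:block} is therefore $8\chi_0$, and this equals $8$ because $2y_0 = 0$.

As $\sigma_0 = 1$, summing over the blocks shows that $E$ is stably trivial. Its rank $8k+1$ exceeds the dimension of $B_k$, so it is trivial.\end{proof}

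\subsection{The spin structure} For $c \in C$, denote by $e_c \in \Cl_n$ the product, in increasing order, of the $e_i$ with $c_i = 1$. The elements $\pm e_c$ lie in $\Spin(n)$, and they form the preimage of the holonomy group. If $c$ has weight $w$, then $e_c^2 = (-1)^{w(w+1)/2}$, which is $1$ by Lemma \ref{lem:code}. So the preimage is an elementary abelian $2$-group, and the holonomy representation lifts to a homomorphism $\epsilon: C \rightarrow \Spin(n)$. Fix such a lift. It defines a spin structure on $E$, and thus one on $F_k$.

The next lemma is a case of the count in \cite{miatelloPodesta}; we include the short proof.

\begin{lemma}\label{lem:one} With this spin structure, the space of harmonic complex spinors on $F_k$ is one-dimensional.\end{lemma}
\begin{proof} Let $\Delta$ be an irreducible complex $\Cl_n$-module, so that $\dim \Delta = 2^{4k}$. Harmonic spinors on a closed flat manifold are parallel. Hence they are the constant $\Delta$-valued functions on the torus that are fixed by $\epsilon(C)$. If $c \neq 0$ and $c_i = 1$, then $e_c$ anticommutes with the invertible element $e_i$, so $e_c$ has trace $0$ on $\Delta$. Averaging traces over $C$, one finds that the fixed space has dimension $2^{4k}/|C| = 1$.\end{proof}

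\begin{lemma}\label{lem:reframe} Every spin structure on $E$ is induced by a trivialization of $E$.\end{lemma}
\begin{proof} By Proposition \ref{prop:trivial}, $E$ has an oriented trivialization. Changing it by a map $g: B_k \rightarrow \SO(n)$ changes the induced spin structure by the pullback under $g$ of the generator of $H^1(\SO(n),\Z/2)$. It suffices to see that every class in $H^1(B_k,\Z/2)$ arises in this way. Because $\dim B_k = 8k$, every such class is pulled back from $\R P^{8k}$. The map $\R P^{8k} \rightarrow \SO(n)$ that sends a line to the negative of the reflection along it is an isomorphism on fundamental groups, and the lemma follows.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introFlat}] By Lemma \ref{lem:reframe}, there is a trivialization of $E$ inducing the spin structure defined by $\epsilon$. Pull it back to $TF_k = p^*E$. By Lemma \ref{lem:one} and facts (A) and (B) of section \ref{sec:notation}, $d[F_k] \neq 0$. Give $S^1$ its invariant framing. As $d$ is a ring homomorphism, $d[F_k \times S^1] = \eta\, d[F_k]$ is nonzero as well.\end{proof}

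\section{Homogeneous manifolds}\label{sec:hom} In this section we prove Theorem \ref{thm:introHom}. The argument has three parts, each of which occupies a subsection.
\begin{enumerate}
\item In subsection \ref{subsec:torus} we show that the index on an affine torus bundle is either $0$ or an index on the base, in which the tangent bundle along the fibers has become part of $W$.
\item In subsection \ref{subsec:lattice} we show that on a compact quotient of $\R^s \times (\SLt)^r$ the index is divisible by $\eta^{s+r}$.
\item In subsection \ref{subsec:structure} we prove that a closed homogeneous manifold either has an action of $\SU(2)$, or is an iterated torus bundle over such a quotient. Moreover, in the second case the tangent bundles along the fibers come from a torus of dimension $s$.
\end{enumerate}

\subsection{Torus bundles}\label{subsec:torus} By an \emph{affine torus bundle} we mean a fiber bundle $p: M \rightarrow B$ with fiber $T^m = \R^m/\Z^m$ and structure group $T^m \rtimes \GL_m(\Z)$. Its tangent bundle along the fibers is $p^*V$, where $V \rightarrow B$ is associated to the standard representation of $\GL_m(\Z)$. We call $V$ the \emph{vertical bundle} of $p$.

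\begin{proposition}\label{prop:torus} Suppose $p: M \rightarrow B$ is an affine torus bundle over a closed manifold, with vertical bundle $V$. Let $W$ be a vector bundle on $B$, and fix a spin structure on $TM \oplus p^*W$. Then either $\alpha(M,p^*W) = 0$, or $\alpha(M,p^*W) = \alpha(B, V \oplus W)$ for some spin structure on $TB \oplus V \oplus W$.\end{proposition}
\begin{proof} One shrinks the fibers, as in the work of Ammann-B\"ar \cite{ammannBar} and Lott \cite{lott} on collapsing. The details are in subsection \ref{subsec:app} of the appendix.\end{proof}

\subsection{Quotients of $\R^s \times (\SLt)^r$}\label{subsec:lattice} We next treat the manifolds at which the towers of torus bundles will end.

\begin{proposition}\label{prop:lattice} Suppose $\Lambda$ is a discrete cocompact subgroup of $G = \R^s \times (\SLt)^r$, and $W$ is a sum of real line bundles on $B = \Lambda \backslash G$. Then for every spin structure on $TB \oplus W$, the class $\alpha(B,W)$ is divisible by $\eta^{s+r}$.\end{proposition}
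\begin{proof} Write $\Lie(G) = \tor \oplus \q$, where $\tor = \R^s \oplus \mathfrak{so}(2)^r$ and $\q$ is the sum of the $r$ spaces of symmetric matrices of trace zero. Choose an inner product for which this decomposition is orthogonal and $\ad(\tor)$ is skew-symmetric. Let $\{e_i\}$ and $\{e_a\}$ be orthonormal bases of $\tor$ and $\q$, and let $X_i$, $X_a$ be the corresponding left-invariant vector fields. They trivialize $TB$, and they act as skew-adjoint operators because $G$ is unimodular.

The bundle $W$ is flat, with orthogonal holonomy on a fiber $W_0$. Identify $\Cl_n$ with $\Cl(\tor \oplus \q \oplus W_0)$. A spin structure is a lift $\rho$ of the holonomy $\Lambda \rightarrow \SO(n)$ to $\Spin(n)$, and $\rho$ takes values in the even part of $\Cl(W_0)$. The sections of $\mathcal{S}$ are the functions $\psi: G \rightarrow \Cl_n$ with $\psi(\gamma g) = \rho(\gamma)\psi(g)$ for $\gamma \in \Lambda$.

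Denote by $\lambda_i \in \mathfrak{spin}(\q) \subseteq \Cl(\q)$ the element with $\lambda_i v - v\lambda_i = \ad(e_i)v$ for $v \in \q$. Letting Clifford elements act by left multiplication, define
\[Z_i = X_i + \lambda_i, \qquad D' = \sum_a e_a X_a, \qquad D = \sum_i e_i Z_i + D'.\]
The operator $D$ is odd, self-adjoint and $\Cl_n$-linear, and it differs from the Dirac operator by a term of order zero. So $\ker D$ represents $\alpha(B,W)$.

The $Z_i$ are skew-adjoint, and commute with one another and with $\Cl(\tor)$. They also commute with $D'$, because the tensor $\sum_a e_a \otimes e_a$ is killed by $\ad(\tor)$. Since $e_i$ anticommutes with $D'$, one gets
\[D^2 = -\sum_i Z_i^2 + (D')^2.\]
Thus $\ker D$ is the common kernel of $D'$ and the $Z_i$. Now $\rho$, $D'$ and the $Z_i$ involve only the second factor of $\Cl_n = \Cl(\tor)\, \widehat{\otimes}\, \Cl(\q \oplus W_0)$. It follows that $\ker D = \Cl(\tor)\, \widehat{\otimes}\, K$, where $K$ is the common kernel of the same operators on the sections valued in $\Cl(\q \oplus W_0)$. The class of this module is $\eta^{s+r}[K]$.\end{proof}

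\subsection{The structure of a homogeneous manifold}\label{subsec:structure} The proposition of this subsection is obtained from the fibration by the normalizer of the isotropy algebra. This is a classical device, which goes back to Tits \cite{tits} in the complex case; see \cite{GO} for real homogeneous spaces. We will use two known theorems.
\begin{enumerate}
\item[(D)] A connected group of real upper triangular matrices has a fixed point in every nonempty compact invariant subset of projective space \cite{vinberg}.
\item[(E)] Suppose $L$ is a simply connected Lie group whose Levi subgroup has no compact factor, and $\Gamma$ is a cocompact lattice in $L$. Let $A$ be the center of the nilradical of $L$. Then $\Gamma \cap A$ is a lattice in $A$, and the image of $\Gamma$ is a cocompact lattice in $L/A$. See \cite[8.28, 3.3, 2.17, 1.13]{raghunathan}.
\end{enumerate}
Recall also that a connected Lie group is homotopy equivalent to a maximal compact subgroup. Thus closed connected subgroups of a contractible Lie group are contractible, and so are the quotients by them.

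\begin{proposition}\label{prop:structure} Suppose $M$ is a closed homogeneous manifold on which $\SU(2)$ has no nontrivial smooth action. Then there are integers $r, s \geq 0$ and maps
\[M = M_0 \rightarrow M_1 \rightarrow \cdots \rightarrow M_\ell \rightarrow T^s\]
with the following properties:
\begin{enumerate}
\item for $j < \ell$, the map $M_j \rightarrow M_{j+1}$ is an affine torus bundle;
\item its vertical bundle is the pullback of a sum of real line bundles on $T^s$;
\item $M_\ell$ is the quotient of $\R^s \times (\SLt)^r$ by a discrete cocompact subgroup.
\end{enumerate}\end{proposition}
\begin{proof} Write $M = H \backslash G$, with $G$ simply connected and acting with discrete kernel. A maximal compact subgroup of $G$ is simply connected. If it were nontrivial, it would give a nontrivial action of $\SU(2)$ on $M$. So $G$ is contractible, and its Levi subgroup is a product of copies $S_1, \ldots, S_m$ of $\SLt$. Denote by $N$ the nilradical of $G$. Then
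\[G/N = U \times S_1 \times \cdots \times S_m\]
for a vector group $U$. Let $S_i = \mathcal{B}_i K_i$ be the Iwasawa decomposition, with $\mathcal{B}_i$ the connected upper triangular group and $K_i \simeq \R$ the preimage of $\SO(2)$. The center of $S_i$ lies in $K_i$, and the normalizer of $\mathcal{B}_i$ in $S_i$ is the product of $\mathcal{B}_i$ with this center.

We first describe the normalizer of $H^0$. Let $\mathcal{B} \subseteq G$ be the preimage of $\prod_i \mathcal{B}_i$. Its Lie algebra is solvable, and is spanned by elements with real eigenvalues on $\g = \Lie(G)$. Hence $\mathcal{B}$ is triangular on $\g$. The orbit of $\Lie(H)$ in the Grassmannian of $\g$ is a continuous image of $M$, so it is compact. By (D), after conjugating $H$ we may assume that $\mathcal{B}$ normalizes $H^0$. Denote by $P$ the identity component of the normalizer of $H^0$ in $G$. The Lie algebra of $P/N$ contains the diagonal subalgebra of each $S_i$, so it is the sum of its weight spaces for these. It follows that
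\[P/N = U' \times \prod_{i \in I} \mathcal{B}_i \times \prod_{i \notin I} S_i\]
for a subspace $U'$ of $U$ and a set of indices $I$.

Next we construct the torus $T^s$. Choose a complement $U''$ to $U'$, and set $Y = U'' \times \prod_{i \in I} K_i \simeq \R^s$. Multiplication is a diffeomorphism $P/N \times Y \rightarrow G/N$. The group $PH$ is open in the normalizer of $H^0$, so it is closed in $G$ and has identity component $P$. Because $H$ normalizes $P$, one has
\begin{equation}\label{eqn:PH} PH/N = P/N \times Y_0\end{equation}
for a discrete subgroup $Y_0$ of $Y$ that is central in $G/N$. Thus $PH \backslash G = Y_0 \backslash Y$. This is compact, so it is a torus $T^s$.

We now define the tower. The group $P/H^0$ is contractible, and it contains $(H \cap P)/H^0$ as a cocompact lattice. Set $R_0 = H^0$. As long as $P/R_j$ is not semisimple, define $R_{j+1}$ by requiring $A_j = R_{j+1}/R_j$ to be the center of the nilradical of $P/R_j$. This is a nonzero vector group, so the process stops at some $R_\ell$. Each $R_j$ is closed, connected and normal in $PH$. By (E) and induction, the image of $H \cap P$ in $P/R_j$ is a cocompact lattice, which for $j < \ell$ meets $A_j$ in a lattice $\Lambda_j$. In particular $R_jH$ is closed, with identity component $R_j$. Set $M_j = R_jH \backslash G$.

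The map $M_j \rightarrow M_{j+1}$ is the bundle associated to the action of $R_{j+1}H$ on
\[R_jH \backslash R_{j+1}H = \Lambda_j \backslash A_j.\]
Here $R_{j+1}$ acts by translations and $H$ acts by automorphisms, which proves (1).

The vertical bundle comes from the adjoint action of $R_{j+1}H$ on $\Lie(A_j)$. This action extends to $PH$, so the vertical bundle is the pullback of a bundle $V_j$ on $PH \backslash G = T^s$. The isomorphism class of $V_j$ does not change if the representation is replaced by its semisimplification. The normal subgroup $N$ acts unipotently on the subquotient $\Lie(A_j)$ of $\g$, hence trivially on the semisimplification. By \eqref{eqn:PH}, $V_j$ is then the flat bundle on $Y_0 \backslash Y$ attached to a representation of $Y_0 \simeq \Z^s$. Semisimplifying once more, $V_j$ is a sum of real line bundles and flat complex line bundles. The latter are trivial, because $H^2(T^s,\Z)$ is torsion-free. This proves (2).

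Finally, $R_\ell$ is a connected normal subgroup of $P$ with semisimple quotient. Therefore it contains the radical of $P$, and
\[R_\ell/N = U' \times \prod_{i \in I} \mathcal{B}_i \times \prod_{i \in J} S_i\]
for a set $J$ disjoint from $I$. The subgroup $Y \times \prod_{i \notin I \cup J} S_i$ of $G/N$ thus acts transitively on $M_\ell$. It has the same dimension as $M_\ell$, so its stabilizers are discrete. This proves (3).\end{proof}

\subsection{Proof of Theorem \ref{thm:introHom}} Fix a spin structure on $M$, and suppose that $\alpha(M) \neq 0$. By fact (C), Proposition \ref{prop:structure} applies to $M$. Using Proposition \ref{prop:torus} at each stage of the tower, one obtains
\[\alpha(M) = \alpha(M_\ell, W)\]
for some spin structure on $TM_\ell \oplus W$. Here $W$ is the pullback of a sum of real line bundles on $T^s$, and $n = s + 3r + \rk W$.

If $\chi$ is a real line bundle on $T^s$, then $\chi \oplus \chi$ is a flat complex line bundle, and so it is trivial. As $T^s$ has only $2^s - 1$ nontrivial real line bundles, we can write $W \simeq \R^t \oplus W'$ with $W'$ a sum of at most $2^s-1$ line bundles. From \eqref{eqn:eta} and Proposition \ref{prop:lattice},
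\[\alpha(M) \text{ is divisible by } \eta^{r+s+t}, \qquad \text{and} \qquad n \leq 3r + s + t + 2^s - 1.\]
Because $\eta^3 = 0$, we must have $r+s+t \leq 2$. The inequality then gives $n \leq 6$ if $s = 0$, and $n \leq 5$ if $s = 1$ or $s = 2$. It also gives $r+s+t \geq 1$, since $n > 0$. Thus $\alpha(M)$ lies in $\eta KO_{n-1}$ with $3 \leq n \leq 6$. This group is zero, which is a contradiction. The statement about framings follows from fact (A). \qed

\begin{remark} The circle and the two-torus show that the hypothesis $n \geq 3$ is needed. Theorem \ref{thm:introFlat} shows that ``homogeneous'' cannot be weakened to ``finitely covered by a homogeneous manifold'', in any dimension $n \geq 9$ with $n \equiv 1,2 \pmod 8$.\end{remark}

\appendix

\section{The Dirac operator on a torus bundle}
We give here the argument that was postponed in subsection \ref{subsec:torus}.

\subsection{Proof of Proposition \ref{prop:torus}}\label{subsec:app} Choose a connection on the principal $T^m \rtimes \GL_m(\Z)$-bundle of $p$. It identifies $TM \oplus p^*W$ with $p^*E'$, where $E' = TB \oplus V \oplus W$. Its parallel transport is by affine maps, so it preserves the Haar probability measures on the fibers. Choose metrics on $TB$, $V$ and $W$, and metric connections on them, taking the Levi-Civita connection on $TB$. The pullback of their sum induces a connection $\nabla$ on the bundle $\mathcal{S}$ over $M$. To integrate on $M$, we use the Haar probability measure on the fibers and the Riemannian measure on $B$.

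The bundle $p^*E'$ is canonically trivial on each fiber of $p$. So the restriction of the spin structure to a fiber is a character $\pi_1(T^m) \rightarrow \{\pm 1\}$, and this character is the holonomy of $\nabla$ along the fiber. It is trivial either for all fibers or for none. In the first case the spin structure is the pullback of a spin structure on $E'$.

Let $\{v_a\}$ and $\{h_b\}$ be local orthonormal frames of $V$ and $TB$, regarded as vertical and horizontal vector fields on $M$. Set
\[D_v = \sum_a v_a \cdot \nabla_{v_a}, \qquad D_h = \sum_b h_b \cdot \nabla_{h_b}, \qquad D_\tau = \tau D_v + D_h.\]
The operators $D_v$ and $D_h$ are globally defined, odd, $\Cl_n$-linear and formally self-adjoint. For $\tau > 0$ the operator $D_\tau$ is elliptic, and for $\tau = 1$ it has the symbol of the Dirac operator. Hence $\ker D_\tau$ represents $\alpha(M,p^*W)$ for every $\tau > 0$.

Denote by $\mathcal{E}_0$ the space of smooth sections of $\mathcal{S}$ that are parallel along the fibers, and by $\mathcal{E}_1$ the space of smooth sections orthogonal to $\mathcal{E}_0$. If the character above is nontrivial, then $\mathcal{E}_0 = 0$. Otherwise $\mathcal{E}_0$ consists of the sections pulled back from $B$, on which $D_\tau$ is the operator that defines $\alpha(B, V \oplus W)$, and averaging over the fibers is the orthogonal projection to $\mathcal{E}_0$. In both cases every smooth section lies in $\mathcal{E}_0 \oplus \mathcal{E}_1$, and $D_\tau$ preserves the two summands. So it is enough to prove that $D_\tau$ is injective on $\mathcal{E}_1$ when $\tau$ is large.

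The operator $D_v^2$ is the flat Laplacian along the fibers. Because $B$ is compact, its nonzero eigenvalues are bounded away from $0$. Thus there is a constant $c_1$ with
\[\|\psi\| \leq c_1 \|D_v\psi\| \quad \text{for all } \psi \in \mathcal{E}_1.\]
To compute the anticommutator of $D_v$ and $D_h$ over a point of $B$, use frames that are parallel at that point. The curvature of $\nabla$ is pulled back from $B$, so it vanishes on the pairs $(v_a,h_b)$. One obtains
\[D_vD_h + D_hD_v = \sum_{a,b} v_a \cdot h_b \cdot \nabla_{[v_a,h_b]}.\]
The vector fields $[v_a,h_b]$ are vertical, and $\|D_v\psi\|$ is the $L^2$-norm of the vertical derivative of $\psi$. Hence $\|(D_vD_h + D_hD_v)\psi\| \leq c_2 \|D_v\psi\|$ for a constant $c_2$. For $\psi \in \mathcal{E}_1$ we conclude that
\begin{align*} \|D_\tau\psi\|^2 &= \tau^2\|D_v\psi\|^2 + \tau\langle (D_vD_h + D_hD_v)\psi, \psi\rangle + \|D_h\psi\|^2 \\ &\geq (\tau^2 - c_1c_2\tau)\|D_v\psi\|^2.\end{align*}
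If $\tau > c_1c_2$ and $\psi \neq 0$, the last expression is positive. This proves the proposition. \qed

\begin{thebibliography}{ABS64}

\bibitem[Ada66]{adams}
J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AB98]{ammannBar}
B.~Ammann and C.~B\"ar, \emph{The Dirac operator on nilmanifolds and collapsing circle bundles}, Ann. Global Anal. Geom. \textbf{16} (1998), 221--253.

\bibitem[ABS64]{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[AS74]{atiyahSmith}
M.~F. Atiyah and L.~Smith, \emph{Compact Lie groups and the stable homotopy of spheres}, Topology \textbf{13} (1974), 135--142.

\bibitem[AS62]{auslanderSzczarba}
L.~Auslander and R.~H. Szczarba, \emph{Characteristic classes of compact solvmanifolds}, Ann. of Math. (2) \textbf{76} (1962), 1--8.

\bibitem[DS84]{deningerSinghof}
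C.~Deninger and W.~Singhof, \emph{The $e$-invariant and the spectrum of the Laplacian for compact nilmanifolds covered by Heisenberg groups}, Invent. Math. \textbf{78} (1984), 101--112.

\bibitem[Ger74]{gershenson}
H.~H. Gershenson, \emph{A problem in compact Lie groups and framed cobordism}, Pacific J. Math. \textbf{51} (1974), 189--202.

\bibitem[GO93]{GO}
V.~V. Gorbatsevich and A.~L. Onishchik, \emph{Lie transformation groups}, Lie groups and Lie algebras I, Encyclopaedia Math. Sci., vol.~20, Springer, Berlin, 1993.

\bibitem[HR82]{hamrickRoyster}
G.~C. Hamrick and D.~C. Royster, \emph{Flat Riemannian manifolds are boundaries}, Invent. Math. \textbf{66} (1982), 405--413.

\bibitem[Hit74]{hitchin}
N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem[KM63]{kervaireMilnor}
M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

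\bibitem[LM89]{LM}
H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Mathematical Series, vol.~38, Princeton University Press, Princeton, NJ, 1989.

\bibitem[LY74]{lawsonYau}
H.~B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. \textbf{49} (1974), 232--244.

\bibitem[LS74]{leeSzczarba}
R.~Lee and R.~H. Szczarba, \emph{On the integral Pontrjagin classes of a Riemannian flat manifold}, Geom. Dedicata \textbf{3} (1974), 1--9.

\bibitem[Lot02]{lott}
J.~Lott, \emph{Collapsing and Dirac-type operators}, Geom. Dedicata \textbf{91} (2002), 175--196.

\bibitem[MP06]{miatelloPodesta}
R.~J. Miatello and R.~A. Podest\'a, \emph{The spectrum of twisted Dirac operators on compact flat manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4569--4603.

\bibitem[Oss82]{ossa}
E.~Ossa, \emph{Lie groups as framed manifolds}, Topology \textbf{21} (1982), 315--323.

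\bibitem[Rag72]{raghunathan}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~68, Springer, New York, 1972.

\bibitem[SS82]{seadeSteer}
J.~Seade and B.~Steer, \emph{The elements of $\pi_3^S$ represented by invariant framings of quotients of $\widetilde{\mathrm{SL}}_2(\mathbf{R})$ by certain discrete subgroups}, Adv. in Math. \textbf{46} (1982), 221--229.

\bibitem[Sin84]{singhof}
W.~Singhof, \emph{The $d$-invariant of compact nilmanifolds}, Invent. Math. \textbf{78} (1984), 113--115.

\bibitem[Tit62]{tits}
J.~Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. \textbf{37} (1962), 111--120.

\bibitem[Vin61]{vinberg}
\`E.~B. Vinberg, \emph{The Morozov-Borel theorem for real Lie groups}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 270--273.

\end{thebibliography}

\end{document}
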